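\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\def\o{\omega}
\def\Q{\mathbb{Q}}

\title{Growth and universality of resonance clusters\\ in a mesoscopic system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Clusters of exactly resonant ocean planetary waves in a square basin are studied in a growing spectral domain $|k|\le D$. We prove that for large $D$ the domain contains at least $D^{\delta}$ non-isomorphic clusters, and a cluster of at least $D^{\delta}$ triads, where $\delta>0$ is an absolute constant. We also prove that every tree of triads is realized by a closed set of resonant modes, and so is every finite connected graph whose edges are replaced by pairs of triads. The number of realized types with $N$ triads is therefore $N^{\Theta(N)}$. The proofs are unconditional and use no computer search.
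\end{abstract}

\section{Introduction}

A wave system in a finite basin may involve thousands of modes and still be governed by the discreteness of its spectrum. In this mesoscopic regime, weakly nonlinear energy exchange is carried by exact resonances. These split into independent clusters, each with its own system of ODEs for the amplitudes. Two questions then arise. Does a short list of small clusters suffice as the spectral domain grows? And which dynamical systems can appear at all?

Kartashova and Mayrhofer \cite{KM} represented clusters by hypergraphs and computed them for ocean planetary waves, see also \cite{KRFMS}. In the domain $|k|\le50$ they found 28 clusters of 7 types, the largest having 7 triads. They also estimated the number of types with $N$ triads as $O(N^2)$.

Most later work concerns other boundary conditions. On the sphere, a cluster of 3691 triads was found numerically in \cite{LPPR}. On the periodic $\beta$-plane, the triads were classified by Bustamante and Hayat \cite{BH} and parametrized by Kopp \cite{Kopp}, who also used an elliptic fibration to obtain infinitely many primitive resonant modes in a given direction. For the same model, Kishimoto and Yoneda \cite{KY} noticed that a cluster containing both $k$ and $2k$ is infinite; such a chain gives about $\log D$ triads in the domain $D$. Necessary conditions on the shape of a cluster are given in \cite{HBN}. We know of no earlier power lower bound for the size or the variety of three-wave clusters, and of no theorem realizing arbitrary prescribed shapes.

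In this paper we prove both for the system of \cite{KM}. The results are stated in Sec.~2. In Sec.~3 we construct a family of pairs of triads which connect a mode with its multiples. In Sec.~4 these links are combined into large clusters, and in Sec.~5 prescribed shapes are built by gluing triangles. The counting in Sections 3.2 and 4 adapts the sieve and pigeonhole argument by which Erd\H{o}s \cite{Erdos} found popular values of Euler's function. The use of elliptic curves in Sec.~5 is closest to \cite{Kopp}.

\section{Discrete 3-wave resonances}

The linear modes of the barotropic vorticity equation in a square basin are labelled by pairs $k=(m,n)$ of positive integers and have frequencies proportional to $1/|k|$. The resonance conditions of \cite{KM} are
\begin{equation}\label{res}
\frac1{|k_1|}+\frac1{|k_2|}=\frac1{|k_3|},\qquad |n_1\pm n_2|=n_3 .
\end{equation}
Write $|k|=\gamma\sqrt q$ with $q$ square-free. The modes with a given $q$ form the class $Cl_q$, and the three modes of a solution lie in one class \cite{KM}.

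\paragraph{Def. 1} A \emph{triad} is a solution of (\ref{res}) with three different modes. Its mode $k_3$ is called \emph{active} \cite{KL}. A \emph{cluster in the domain $D$} is a connected component of the hypergraph formed by all triads whose modes satisfy $|k|\le D$.

\begin{theorem}\label{growth}
There is $\delta>0$ such that, for all large $D$, the domain $D$ contains at least $D^\delta$ clusters with pairwise different numbers of triads. In particular, it contains at least $D^\delta$ non-isomorphic clusters, and a cluster of at least $D^\delta$ triads.
\end{theorem}

The domain has fewer than $D^2$ modes. So the logarithm of the number of cluster types has exact order $\log D$.

\paragraph{Def. 2} A finite set of triads is \emph{closed} if every solution of (\ref{res}) with at least two of its three entries among the modes of the set is one of these triads. A connected 3-uniform hypergraph is \emph{realized} if it is isomorphic to a closed set of triads.

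\medskip
This is the three-wave analogue of the closure property in \cite{CKSTT}. If only the modes of a closed set are excited, the resonant equations excite no others. The dynamical system attached to the hypergraph is then an exact invariant subsystem.

\paragraph{Def. 3} Let $G$ be a finite connected simple graph. The hypergraph $\Gamma(G)$ has a node $a_i$ for each vertex $i$, and nodes $b_{ij}=b_{ji}$, $c_{ij}$, $c_{ji}$ for each edge $ij$. Its triangles are $\{a_i,b_{ij},c_{ij}\}$ and $\{a_j,b_{ij},c_{ji}\}$. Thus each edge becomes a ``butterfly''.

\begin{theorem}\label{univ}
Every hypergraph obtained from some $\Gamma(G)$ by successively gluing new triangles by one vertex is realized in $Cl_{17}$. The active mode of each glued triangle can be prescribed.
\end{theorem}

When $G$ is a single vertex, this gives every tree of triads with every pattern of active modes.

\begin{corollary}
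The number of non-isomorphic realized hypergraphs with $N$ triads lies between $N^{(1/2-o(1))N}$ and $(3N)^{3N}$.
\end{corollary}

So the estimate $O(N^2)$ of \cite{KM} fails even for the shapes which actually occur.

\subsection{Waves and slopes}

System (\ref{res}) is homogeneous, so we may work with rational modes and clear denominators at the end. Fix a square-free $q>1$. Below, ``square'' means the square of a rational number.

A \emph{slope} is a rational $y\ne0$ such that $q-y^2=x^2$ is a square. A \emph{wave} is a pair $u=(\o,n)\in\Q^2$ for which $\o n$ is a slope. It represents the rational mode
\[
k(u)=(|x/\o|,\,|n|),\qquad |k(u)|=\sqrt q/|\o| .
\]
Each rational mode of class $q$ is represented by exactly four waves $(\pm\o,\pm n)$. Three such modes solve (\ref{res}), in some order, if and only if they are represented by waves $u$, $v$, $u+v$. The active one has the largest $|\o|$. The scaling $k\mapsto gk$ becomes $(\o,n)\mapsto(\o/g,gn)$ and preserves slopes.

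\subsection{An invariant of clusters}

\begin{lemma}\label{inv}
Let $p\equiv3\pmod4$ be a prime such that $q$ is a quadratic non-residue modulo $p$. If $\mathcal C\subset Cl_q$ is a cluster in the domain $R$, then $p\,\mathcal C$ is a cluster in the domain $pR$.
\end{lemma}

\begin{proof}
Let $m^2+n^2=q\gamma^2$, and let $v_p$ be the $p$-adic valuation. As $-1$ is a non-residue, $v_p(\gamma)=\min(v_p(m),v_p(n))$. If $v_p(n)>v_p(\gamma)$, then $q$ would be a residue. Hence $v_p(n)=v_p(\gamma)$.

In a solution of (\ref{res}), the first equation shows that the largest of the three numbers $v_p(\gamma_i)$ occurs at least twice. The second shows that the smallest occurs at least twice. So they are all equal. A triad containing a multiple of $p$ is therefore $p$ times another triad.
\end{proof}

\section{Links between multiples of a mode}

From now on $q=17$.

\subsection{A family of triads}

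For integers $(r,s)\ne(0,0)$ put
\begin{align*}
V&=5r^2-4rs+s^2,& P&=r^2-5rs+2s^2,& Q&=4r^2+rs-s^2,\\
U&=r^2+4rs+5s^2,& P'&=2r^2+5rs+s^2,& Q'&=-r^2-rs+4s^2 .
\end{align*}
Then $P+Q=V$ and $P'+Q'=U$. The forms $U,V$ are positive with discriminant $-4$, and the other four have discriminant $17$, so none of the six vanishes. The substitution $(r,s)\mapsto(s,-r)$ exchanges the two rows.

With $\xi=r^2-s^2$ and $\zeta=rs$ we have
\[
UV=5\xi^2+16\xi\zeta+20\zeta^2,\quad PP'=2\xi^2-5\xi\zeta-16\zeta^2,\quad QQ'=-4\xi^2-5\xi\zeta+8\zeta^2 .
\]
Expanding gives
\begin{align*}
17(UV)^2-16(PP')^2&=\Phi^2, & \Phi&=19\xi^2+80\xi\zeta+52\zeta^2,\\
17(UV)^2-16(QQ')^2&=\Psi^2, & \Psi&=13\xi^2+80\xi\zeta+76\zeta^2 .
\end{align*}
So $4PP'/(UV)$ and $4QQ'/(UV)$ are slopes, and the wave $a=(1,4)$ is a sum of two waves in two ways:
\begin{equation}\label{family}
\begin{aligned}
a&=b+c,& b&=(P/V,\ 4P'/U),& c&=(Q/V,\ 4Q'/U),\\
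a&=b^*+c^*,& b^*&=(P'/U,\ 4P/V),& c^*&=(Q'/U,\ 4Q/V).
\end{aligned}
\end{equation}
The modes are $k(a)=(1,4)$ and
\begin{align*}
k(b)&=\Big(\frac{|\Phi|}{U|P|},\frac{4|P'|}{U}\Big),& k(c)&=\Big(\frac{|\Psi|}{U|Q|},\frac{4|Q'|}{U}\Big),\\
k(b^*)&=\Big(\frac{|\Phi|}{V|P'|},\frac{4|P|}{V}\Big),& k(c^*)&=\Big(\frac{|\Psi|}{V|Q'|},\frac{4|Q|}{V}\Big).
\end{align*}
Both solutions are triads. Indeed, $k(b)\ne k(c)$ because $P+Q=V$ and $P-Q=-3(r^2+2rs-s^2)$ do not vanish. If $k(a)$ were equal to $k(b)$ or $k(c)$, the third wave would be $2a$, whose slope $16$ exceeds $\sqrt{17}$. The second solution is the first one taken at $(s,-r)$.

\begin{lemma}\label{link}
Let $\lambda=V|P'|/(U|P|)$, and let $g$ be a positive multiple of $UPQQ'$. Then the modes $g(1,4)$ and $\lambda g(1,4)$ are connected by two triads of integer modes.
\end{lemma}

\begin{proof}
Multiply the first triad by $g$ and the second by $\lambda g$. The formulas above show that all the modes become integer and that $gk(b)=\lambda gk(b^*)$.
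\end{proof}

For instance, $(r,s)=(1,0)$ and $g=4$ give $\lambda=10$ and the triads
\[
\{(4,16),(76,32),(13,16)\},\qquad \{(40,160),(76,32),(104,128)\}.
\]

\subsection{Links with small prime factors}

A link needs the factor $UPQQ'$ and produces the factor $V$. We look for links which need only small primes and produce a large one. An integer is \emph{$W$-smooth} if all its prime factors are at most $W$.

\begin{lemma}\label{sieve}
There is $\eta\in(0,1/10)$ with the following property. For all large $X$, at least $X/(10\log X)$ primes $p\in(X/2,X]$ can be written as $p=V(r,s)$ with $UPQP'Q'$ being $X^{1-\eta}$-smooth at $(r,s)$.
\end{lemma}

\begin{proof}
Since $V=r^2+(2r-s)^2$, each of the $(\frac14+o(1))X/\log X$ primes $p\equiv1\pmod 4$ in $(X/2,X]$ is a value of $V$. The corresponding $r,s$ are coprime, $|r|\le\sqrt X$ and $|s|\le3\sqrt X$. All six forms are then at most $60X$ in modulus.

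Let $F$ be one of the five forms other than $V$, and let $\chi_F$ be the quadratic character of its discriminant. We count the pairs for which $V$ is such a prime and $|F|=jp'$ with a prime $p'>X^{1-\eta}$. Here $j\le J=60X^\eta$. All implied constants below are independent of $\eta<1/10$ and $j$.

The coprime pairs with $j\mid F$ lie in at most $\varphi(j)\rho(j)$ residue classes modulo $j$, where $\rho(j)$ counts the roots of $F$ on the projective line modulo $j$. The function $\rho$ is multiplicative and bounded on prime powers, and $\rho(\ell^i)=1+\chi_F(\ell)$ for primes $\ell\nmid34$. Within one class write $(r,s)=(r_0,s_0)+j(r',s')$. Then $(r',s')$ lies in a square of side $B=\lceil7\sqrt X/j\rceil\ge X^{1/3}$.

Fix $\ell_0\ge17$ larger than the prime factors of the resultants of $V$ with the other forms. We sift by the primes $\ell\nmid j$ with $\ell_0<\ell<X^{1/20}$; none of them divides $VF$ at a pair being counted. The proportion of zeros of $VF$ modulo $\ell$ is
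\[
\beta(\ell)=\frac{1+(\ell-1)(2+\chi_V(\ell)+\chi_F(\ell))}{\ell^2}\le\frac4\ell .
\]
Extend $\beta$ multiplicatively. For a square-free product $d<X^{1/10}$ of sifting primes, the square contains $B^2\beta(d)+O(Bd)$ points with $d\mid VF$. Selberg's upper-bound sieve \cite[Ch.~4]{HR} bounds the number of remaining points by a constant times
\[
B^2\prod_\ell(1-\beta(\ell))+\sum_{d<X^{1/10}}3^{\nu(d)}Bd\ \ll\ \frac{X}{j^2\log^2X}\Big(\frac j{\varphi(j)}\Big)^4 .
\]
Here $\nu(d)$ is the number of prime factors of $d$, and we used Mertens' theorem and the convergence of $\sum\chi(\ell)/\ell$. Moreover,
\[
\sum_{j\le J}\frac{\rho(j)}j\Big(\frac j{\varphi(j)}\Big)^3\ll\prod_{\ell\le J}\Big(1+\frac{1+\chi_F(\ell)}\ell+O(\ell^{-2})\Big)\ll\eta\log X+1 .
\]
Summing over the classes, over $j$ and over the five forms, we lose at most $(C\eta+o(1))X/\log X$ primes, with $C$ absolute. It remains to choose $\eta$ with $C\eta<1/10$.
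\end{proof}

\section{Increasing the spectral domain}

Here we prove Theorem \ref{growth}. Let $X$ be a large integer and put
\[
W=X^{1-\eta},\qquad h=\lceil W\rceil,\qquad H=(60X)^{2h}.
\]
Let $\mathcal P$ be the set of primes from Lemma \ref{sieve}. For each $p\in\mathcal P$ fix its pair $(r,s)$, and mark the values of the forms and of $\lambda$ by the index $p$.

\subsection{A large cluster}

For an $h$-element subset $S\subset\mathcal P$, the number $K_S=\prod_{p\in S}U_p|P_p|$ is $W$-smooth and at most $H$. Each exponent in its factorization is at most $\log_2H<X-1$. So $K_S$ takes at most $X^{\pi(W)}=e^{O(h)}$ values. On the other hand, the number of subsets is at least
\[
(|\mathcal P|/h)^h\ge X^{(\eta-o(1))h}.
\]
Hence there is a family $\mathcal S$ of at least $H^{\eta/5}$ subsets with a common value $K_S=K$.

Let $M$ be the least common multiple of the numbers $|Q_pQ'_p|$, $p\in\mathcal P$. It is $W$-smooth, and $M\le(60X)^{2\pi(W)}\le H$. Put $L=KMM_0$, where the positive integer $M_0$ will be chosen in the next subsection.

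For $S=\{p_1,\dots,p_h\}\in\mathcal S$ define
\[
g_i=L\lambda_{p_1}\cdots\lambda_{p_i}=MM_0\prod_{l\le i}p_l|P'_{p_l}|\ \prod_{l>i}U_{p_l}|P_{p_l}| ,\qquad 0\le i\le h .
\]
The integer $g_{i-1}$ is divisible by the value of $UPQQ'$ belonging to $p_i$. By Lemma \ref{link}, $g_{i-1}(1,4)$ is connected with $g_i(1,4)$. The modes of this link have lengths $\sqrt{17}\,g_{i-1}$ times
\[
1,\qquad \frac V{|P|},\qquad \frac V{|Q|},\qquad \frac{V|P'|}{U|P|},\qquad \frac{V|P'|}{|PQ'|},
\]
and each of these factors is at most $60X^2$. So the whole chain from $L(1,4)$ to $g_h(1,4)$ lies in the domain $R_0=\sqrt{17}\,LH$.

Write $g_S=g_h$. Then $L/H\le g_S\le LH$. The prime factors of $g_S/M_0$ which exceed $W$ are exactly the elements of $S$, so the numbers $g_S$ are distinct.

For $R\ge R_0$, let $\mathcal C(R)$ be the cluster of $L(1,4)$ in the domain $R$. We have shown that it contains all the modes $g_S(1,4)$, $S\in\mathcal S$.

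\subsection{Many different sizes}

Let $\theta=(5+\sqrt{17})/2$, a root of $P(r,1)$. Take $s_0=H^2$ and let $r_0$ be the integer nearest to $\theta s_0$. At $(r_0,s_0)$ we have $|P|\le3s_0$ and $V\ge r_0^2\ge16s_0^2$. Therefore $\kappa=V/|P|$ satisfies
\[
H^2<\kappa\ll H^4,\qquad V/|Q|\le2 .
\]
Choose $M_0=U|PQ|$, evaluated at $(r_0,s_0)$. Then $M_0\ll H^{10}$ and $L\ll H^{12}$.

As $M_0\mid g_S$, the first triad in (\ref{family}) at $(r_0,s_0)$ becomes integer after multiplication by $g_S$. It contains $g_S(1,4)$, and its longest mode has length
\[
R_S=\sqrt{17}\,\kappa g_S,\qquad R_0<R_S\le H^{18}.
\]
This triad belongs to $\mathcal C(R_S)$ and to no $\mathcal C(R)$ with $R<R_S$. The clusters $\mathcal C(R)$ increase with $R$, and the numbers $R_S$ are distinct. So the clusters $\mathcal C(R_S)$, $S\in\mathcal S$, have pairwise different numbers of triads.

\subsection{Transfer to a single domain}

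Given a large $D$, take the largest $X$ with $H^{72}\le D$. Then $\log H\sim\frac1{72}\log D$, so that
\[
|\mathcal S|\ge D^{\eta/400},\qquad R_S\le D^{1/4}.
\]
We use the fact that, for a fixed modulus and large $x$, the interval $[x-x^{3/5},x]$ contains a prime in each reduced residue class \cite{BHP}. For $x=D/R_S$ we have $R_S\le x^{1/3}$, and so $x/(R_S+1)\ge x^{3/5}$. Hence there is a prime $p\equiv3\pmod{68}$ with
\[
R_S\le D/p\le R_S+1 .
\]
All lengths in $Cl_{17}$ are integer multiples of $\sqrt{17}$, so $\mathcal C(D/p)=\mathcal C(R_S)$. Also $p\equiv3\pmod4$ and $\big(\frac{17}p\big)=\big(\frac3{17}\big)=-1$. By Lemma \ref{inv}, $p\,\mathcal C(R_S)$ is a cluster in the domain $D$. Doing this for each $S\in\mathcal S$ proves Theorem \ref{growth} with $\delta=\eta/400$. \qed

\section{Construction of prescribed clusters}

\subsection{A curve of triads}

For slopes $y,z$ consider
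\[
a=(1,y),\qquad b_t=(t,z/t),\qquad c_t=a+b_t=(1+t,\ y+z/t).
\]
The first two are waves for every rational $t\ne0$. Put
\begin{gather*}
Y(t)=(1+t)(y+z/t),\qquad f(t)=t^2\big(q-Y(t)^2\big),\\
T(y,z)=\{t\in\Q:\ t<0,\ f(t)\text{ is a square}\},\\
\Delta(y,z)=\big((y-z)^2+q\big)^2-4q(y+z)^2 .
\end{gather*}
If $t\in T(y,z)$ and $Y(t)\neq0$, then $c_t$ is a wave of slope $Y(t)$, and we obtain a solution of (\ref{res}). Its active wave is $a$ for $t>-1$ and $b_t$ for $t<-1$.

\paragraph{Def. 4} A pair of slopes $(y,z)$ is \emph{good} if
\begin{itemize}
\item[(i)] $|y|\ne|z|$;
\item[(ii)] none of $q-16y^2$, $q-16z^2$, $\Delta(y,z)$ is a square;
\item[(iii)] $T(y,z)$ is infinite.
\end{itemize}
A slope is good if it belongs to a good pair.

\medskip
The definition is symmetric, since exchanging $y$ and $z$ replaces $Y(t)$ by $Y(1/t)$. It is also unchanged under $(y,z)\mapsto(-y,-z)$.

Suppose that $\Delta(y,z)$ is not a square. Over $\Q(\sqrt q)$, the quartic $f$ splits into the two quadratics $t(\sqrt q\mp Y)$. Their discriminants are conjugate and have product $\Delta(y,z)$, so neither is a square in $\Q(\sqrt q)$. Hence $f$ is irreducible over $\Q$, and the curve $E:\ w^2=f(t)$ has genus one.

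The set $I=\{t<0:|Y(t)|\le\sqrt q\}$ is a compact interval with $-1$ in its interior. Indeed, for $yz<0$ the function $Y$ is monotone on $t<0$ and unbounded at both ends. For $y,z>0$ it is concave there, tends to $-\infty$ at both ends, and has maximum $(\sqrt y-\sqrt z)^2<\sqrt q$. The case $y,z<0$ follows by a change of sign.

So the real points of $E$ over $I$ form one oval. If a rational point of the oval is taken as the origin, the oval becomes a circle group with invariant measure $|dt/w|$. An infinite subgroup of a circle is dense. Thus \emph{for a good pair, $T(y,z)$ is dense in $I$.}

\begin{lemma}\label{falt}
Let $(y,z)$ be good, and let $Z(t)=\alpha t+\beta+\alpha'/t$ have rational coefficients, be non-constant, and differ from $\pm Y$. Then each of
\[
q-Z(t)^2,\qquad \Delta(y,Y(t)),\qquad \Delta(z,Y(t))
\]
is a square for only finitely many $t\in T(y,z)$.
\end{lemma}

\begin{proof}
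Suppose that $F\in\Q(t)$ has a simple zero $t_0\in\mathbb C\setminus\{0\}$ with $f(t_0)\ne0$. Adjoining $\sqrt F$ gives a ramified double cover of $E$, which has genus at least two. By Faltings' theorem \cite{Fa} it has finitely many rational points. So it suffices to find such a zero.

Let $F=q-Z^2$. If $t^2F$ is a constant multiple of $f$, the coefficients of $t^4$ show that the constant is $\mu^2$ with $\mu\in\Q\setminus\{0\}$. Then
\[
(Z-\mu Y)(Z+\mu Y)=q(1-\mu^2).
\]
Since $Z\ne\pm Y$, we have $\mu^2\ne1$, so both factors are monomials in $t$. But their difference $2\mu Y$ has three terms by (i), a contradiction. As $f$ is irreducible, $t^2F$ is therefore coprime to $f$.

Now $Z-\sqrt q$ has a simple non-zero root unless $(\beta-\sqrt q)^2=4\alpha\alpha'$. In that case $\beta=0$ and $q=4\alpha\alpha'$. Then $F=-(\alpha t-\alpha'/t)^2$, which is negative at rational $t$ because $q-Z(t)^2\neq0$.

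Next, $\Delta(y,\xi)$ is the product of the two quadratics $(\xi-y)^2+q\mp2\sqrt q(\xi+y)$ in $\xi$. Their discriminants are $\pm16y\sqrt q\ne0$. A common root would require $\xi=-y$ and $4y^2+q=0$, so there is none. At $\xi=\sqrt q$ they take the non-zero values $y^2-4y\sqrt q$ and $y^2+4q$, and the values at $\xi=-\sqrt q$ are conjugate to these. Thus $\Delta(y,\xi)$ has four simple roots, all different from $\pm\sqrt q$. The map $Y$ has only two critical values, so one of the roots has a simple preimage $t_0$, and $f(t_0)\ne0$. The same argument applies to $z$.
\end{proof}

\subsection{Existence of good slopes}

\begin{lemma}\label{rank}
Let $y$ and $z_1,z_2,\dots$ be slopes such that no $\Delta(y,z_i)$ is a square. Suppose that $t_i\in T(y,z_i)$, $t_i\to0$ and $z_i/t_i\to\kappa$, where $\kappa\ne0$ and $|y+\kappa|<\sqrt q$. Then $T(y,z_i)$ is infinite for large $i$.
\end{lemma}

\begin{proof}
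The oval for $(y,z_i)$ contains two rational points over $t_i$. Take one of them as the origin. If the other has finite order, this order is at most $12$ by Mazur's theorem \cite{Ma}. Each of the two arcs between the points then carries at least $1/12$ of the measure of the oval. We show that this fails for large $i$.

The interval $I$ contains $[-1,t_i]$, so the measure of the oval is
\[
2\int_I\frac{dt}{|t|\sqrt{q-Y^2}}\ \ge\ \frac2{\sqrt q}\log\frac1{|t_i|}\ \longrightarrow\ \infty .
\]
On the arc through the right end of $I$, substitute $t=t_i\tau$ with $0<\tau\le1$. On compact subsets of $(0,1]$, the function $Y(t_i\tau)$ converges to $y+\kappa/\tau$ together with its derivative. The limit is monotone and lies in $(-\sqrt q,\sqrt q)$ at $\tau=1$. It leaves this interval at some $\tau_*\in(0,1)$, with non-zero derivative. So the measure of this arc, which is twice the integral of $d\tau/(\tau\sqrt{q-Y^2})$, stays bounded.
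\end{proof}

\begin{lemma}\label{good}
(a) A good pair exists. (b) If $(y,z)$ is good, then $Y(t)$ is a good slope for all but finitely many $t\in T(y,z)$ in some neighbourhood of $-1$.
\end{lemma}

\begin{proof}
(a) Put $y=4$, $z=4PP'/(UV)$ and $t=-P/V$. By (\ref{family}), $t\in T(4,z)$ whenever $P>0$. Let $r/s$ decrease to $\theta$. Then $t\to0$, $z\to0$, and $z/t=-4P'/U$ tends to some $\kappa\ne0$. The number $4+\kappa$ is the value of $4Q'/U$ at $(\theta,1)$. Its modulus is less than $4$, since $|Q'|=\theta^2+\theta-4<U$ there.

At $(r,s)=(1,0)$ we have $z=8/5$, and both $17-16z^2$ and $\Delta(4,z)$ are negative. So neither is a square in the field $\Q(r/s)$. By Hilbert's irreducibility theorem \cite[Ch.~9]{La}, the rational $r/s$ at which both values are non-squares are dense in $\mathbb R$. We approach $\theta$ through such values. Finally $17-16y^2<0$, so (i) and (ii) hold, and Lemma \ref{rank} gives (iii).

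(b) By symmetry we may assume $-1<t<0$. Put $\varepsilon=Y(t)$ and $t'=-(1+t)$. Then $-c_t=(t',\varepsilon/t')$, and $a-c_t=-b_t$ is a wave, so $t'\in T(y,\varepsilon)$. As $t\to-1$ we have
\[
\varepsilon\to0,\qquad t'\to0,\qquad \varepsilon/t'\to\kappa=z-y\ne0,\qquad |y+\kappa|=|z|<\sqrt q .
\]
For the pair $(y,\varepsilon)$, condition (i) holds near $t=-1$. Condition (ii) holds with finitely many exceptions, by Lemma \ref{falt} with $Z=4Y$. Lemma \ref{rank} then gives (iii) near $t=-1$.
\end{proof}

\subsection{Triangle gluing}

In this subsection and the next, closedness refers to all rational solutions of (\ref{res}). It says that if waves $u,v$ represent modes of the set and $u+v$ is a wave, then the three modes form a triad of the set. Signs may be changed in $u$ and $v$ simultaneously, so one representative $u$ of each mode suffices. By (ii), a single mode with a good slope is closed in this sense.

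\begin{lemma}\label{glue}
Let a closed set, possibly a single mode, contain a mode with a good slope $y$. Scale the set so that this mode is $k(a)$, $a=(1,y)$, and let $(y,z)$ be good. For all but finitely many $t\in T(y,z)$, the modes $k(b_t)$ and $k(c_t)$ are new and distinct, and the set remains closed when the triad of $a,b_t,c_t$ is added.
\end{lemma}

\begin{proof}
The first claim follows by comparing the values of $|\o|$. Two old modes give no new solution, as the old set is closed. So we examine $u+v$ with $u\in\{b_t,c_t\}$. Let $Z(t)$ be the product of the coordinates of $u+v$.

If $v$ represents an old mode, then $u+v=(\sigma,\nu)+b_t$, where $(\sigma,\nu)$ is $v$ or $a+v$. Hence
\[
Z=\nu t+(\sigma\nu+z)+\sigma z/t .
\]
This is constant only for $(\sigma,\nu)=0$, that is, for $(u,v)=(c_t,-a)$. It equals $Y$ only for $(\sigma,\nu)=a$, that is, for $(u,v)=(b_t,a)$. Both cases give the added triad. The identity $Z=-Y$ would force $\nu=-y$, $\sigma=-1$ and $y+z=0$, contrary to (i).

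If $u$ and $v$ represent the same new mode, then $Z$ is $0$, $4z$ or $4Y$. The first two are not slopes, by definition and by (ii).

Finally, let $u=c_t$ and $v=(\pm t,\pm z/t)$. The choice $v=-b_t$ gives the added triad. The other three choices give
\[
Z=(1+2t)(y+2z/t),\qquad Z=(1+2t)y,\qquad Z=y+2z/t .
\]
These are non-constant, and the coefficient of $t$ shows that they differ from $\pm Y$.

Lemma \ref{falt} applies to each of the finitely many cases that remain.
\end{proof}

\subsection{Clusters built on a graph}

We now prove Theorem \ref{univ}. Fix a good pair $(y,z)$. Let $T_0$ be the set of $t\in T(y,z)$ for which $Y(t)$ is a good slope and $a,b_t,c_t$ form a closed triad. It is infinite, by Lemmas \ref{good} and \ref{glue} and the density of $T(y,z)$ in $I$.

Let $G$ have vertices $1,\dots,d$. For $t_1,\dots,t_d\in T_0$ put
\[
a_i=\Big(t_i,\frac y{t_i}\Big),\qquad b_{ij}=\Big(t_it_j,\frac z{t_it_j}\Big),\qquad c_{ij}=a_i+b_{ij}.
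\]
The triple $a_i,b_{ij},c_{ij}$ is a scaled copy of $a,b_{t_j},c_{t_j}$. So it is a triad with good slopes, and two of its modes, equal or not, give no other solution.

Now let $u,v$ represent two different nodes which lie in no common triangle, and regard the $t_i$ as variables. The first coordinates of the nodes are $t_i$, $t_it_j$ and $t_i+t_it_j$. There are two possibilities.
\begin{itemize}
\item The nodes are $a_i$ and $b_{jl}$ with $i\notin\{j,l\}$. Then the first coordinate of $u+v$ contains $t_i$ and $t_jt_l$.
\item In all other cases it contains two different monomials of the same degree.
\end{itemize}
Either way it contains two monomials whose ratio involves at least two variables. Likewise, the second coordinate is not identically zero. A divisor of a non-zero Laurent polynomial in one variable is a monomial times a polynomial in that variable. Hence the product $Z$ of the two coordinates depends on at least two variables.

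Let $t_j$ be the last variable on which $Z$ depends. Then
\[
Z=\alpha t_j+\beta+\alpha'/t_j ,
\]
where $\alpha,\beta,\alpha'$ are Laurent polynomials in the earlier variables. Identically in these variables, $(\alpha,\alpha')\ne(0,0)$ and $Z\ne\pm Y(t_j)$.

Choose $t_1,t_2,\dots,t_d\in T_0$ in turn. By avoiding finitely many values at each step, we keep any given finite list of non-zero Laurent polynomials non-zero. In this way we keep all the modes distinct and preserve the two conditions on every $Z$ until its last variable is reached. At that step, by Lemma \ref{falt}, we avoid finitely many more values and ensure that $q-Z^2$ is not a square. The result is a closed set isomorphic to $\Gamma(G)$, with all slopes good.

Further triangles are glued by Lemma \ref{glue}, with $t$ close to $-1$. The new slopes are good by Lemma \ref{good}(b), so the process can be continued at any mode. If the shared mode is to be active, take $t>-1$. Otherwise take $t<-1$ and assign $b_t$ to the node which is to be active. Multiplying all modes by a common denominator completes the proof. \qed

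\subsection{Number of types}

It remains to prove the Corollary. A hypergraph with $N$ triangles and no isolated nodes has at most $3N$ nodes, which gives the upper bound.

For the lower bound put $e=\lfloor N/2\rfloor$ and $d=\lfloor e/\log e\rfloor$. Consider the graphs with $e$ edges on $d$ labelled vertices which contain a fixed connected 4-regular spanning subgraph. For large $N$, the number of their isomorphism classes is at least
\[
\frac1{d!}\binom{\binom d2-2d}{e-2d}\ \ge\ \frac1{d^d}\Big(\frac{d^2}{3e}\Big)^{e-2d}=N^{(1/2-o(1))N}.
\]
For each such $G$ take $\Gamma(G)$, with one more triangle glued at $a_1$ if $N$ is odd. It has $N$ triangles and is realized by Theorem \ref{univ}. It determines $G$, because the $a_i$ are the nodes lying in at least four triangles and the $b_{ij}$ are those lying in exactly two. \qed

\section{Discussion}

The short list of small clusters found at $D=50$ is a feature of small domains. Both the size of the largest cluster and the number of cluster types eventually exceed a fixed power of $D$. Every tree of triads occurs as an invariant subsystem, and by Theorem \ref{univ} the graphs of clusters contain subdivisions of all finite graphs.

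The two theorems concern different objects. Theorem \ref{growth} counts whole clusters in the sense of \cite{KM}. A closed set in Theorem \ref{univ} may be a proper part of a cluster, since further triads may touch it in a single mode. We have not shown that every tree occurs as a whole cluster. We have also not computed interaction coefficients: a triad is counted whenever it satisfies (\ref{res}), and a vanishing coefficient would remove the corresponding term from the dynamical system.

The exponent $\delta$ given by the proof is small, and no attempt was made to evaluate it or the size of $D$ from which it applies. What is the true exponent? Can the largest cluster have $D^{1-o(1)}$ triads? Our large cluster depends on $D$; does a single infinite cluster have power growth? The same questions can be asked for rectangular basins, where a replacement for the family (\ref{family}) is needed.

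\begin{thebibliography}{99}

\bibitem{KM} E. Kartashova, G. Mayrhofer. Cluster formation in mesoscopic systems. arXiv:nlin/0703039 (2007).

\bibitem{KRFMS} E. Kartashova, C. Raab, Ch. Feurer, G. Mayrhofer, W. Schreiner. Symbolic computation for nonlinear wave resonances. arXiv:0706.3789 (2007).

\bibitem{LPPR} V. S. L'vov, A. Pomyalov, I. Procaccia, O. Rudenko. Finite-dimensional turbulence of planetary waves. Phys. Rev. E 80 (2009), 066319.

\bibitem{BH} M. D. Bustamante, U. Hayat. Complete classification of discrete resonant Rossby/drift wave triads on periodic domains. arXiv:1210.2036 (2012).

\bibitem{Kopp} G. S. Kopp. The arithmetic geometry of resonant Rossby wave triads. arXiv:1605.04637 (2016).

\bibitem{KY} N. Kishimoto, T. Yoneda. A number theoretical observation of a resonant interaction of Rossby waves. arXiv:1409.1031 (2014).

\bibitem{HBN} K. L. Harper, M. D. Bustamante, S. V. Nazarenko. Quadratic invariants for discrete clusters of weakly interacting waves. arXiv:1212.3156 (2012).

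\bibitem{Erdos} P. Erd\H{o}s. On the normal number of prime factors of $p-1$ and some related problems concerning Euler's $\varphi$-function. Quart. J. Math. Oxford 6 (1935), 205--213.

\bibitem{KL} E. Kartashova, V. S. L'vov. Cluster dynamics of planetary waves. EPL 83 (2008), 50012.

\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka, T. Tao. Transfer of energy to high frequencies in the cubic defocusing nonlinear Schr\"odinger equation. Invent. Math. 181 (2010), 39--113.

\bibitem{HR} H. Halberstam, H.-E. Richert. Sieve Methods. Academic Press, 1974.

\bibitem{BHP} R. C. Baker, G. Harman, J. Pintz. The exceptional set for Goldbach's problem in short intervals. In: Sieve Methods, Exponential Sums, and their Applications in Number Theory, Cambridge Univ. Press, 1997, 1--54.

\bibitem{Fa} G. Faltings. Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern. Invent. Math. 73 (1983), 349--366.

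\bibitem{Ma} B. Mazur. Modular curves and the Eisenstein ideal. Publ. Math. IH\'ES 47 (1977), 33--186.

\bibitem{La} S. Lang. Fundamentals of Diophantine Geometry. Springer, 1983.

\end{thebibliography}

\end{document}
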